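# Brascamp–Lieb Inequalities for Planar Diagrams of Subfactors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the planar diagrams of 2-boxes whose Brascamp–Lieb constant is attained at biprojections for every irreducible subfactor and all exponents. They are the diagrams whose signed graph has no $K_4$ minor and has constant sign on each block. The constant is computed explicitly. For subfactors coming from subgroups, Kac algebras or vacuum multi-interval inclusions of type $A$, the condition on minors can be dropped. For general subfactors the tetrahedron can violate the expected inequality by a factor of order $[M:N]^{1/4}$.

## §0. Introduction

Let $N\subset M$ be an irreducible subfactor of finite index $\delta^2>1$, and let $P$ be its planar algebra. The 2-box spaces $P_{2,+}=N'\cap M_1$ and $P_{2,-}=M'\cap M_2$ carry noncommutative $L^p$ norms. A closed planar diagram with $n$ input 2-boxes defines a multilinear form $Z$, and we study the best constant in

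$$|Z(x_1,\dots,x_n)|\le C\,\|x_1\|_{p_1}\cdots\|x_n\|_{p_n}. \tag{0.1}$$

The smallest diagrams give the Hölder, Hausdorff–Young and Young inequalities. The last two were proved for subfactors by Jiang, Liu and Wu [JLW]. In all three, equality holds at *biprojections*, the Jones projections of intermediate subfactors [Bi]. These play the part of Gaussians, which determine the constants in the classical Brascamp–Lieb inequalities [BL], [Li]. On finite groups the same part is played by subgroups [BJ].

Jaffe, Jiang, Liu, Ren and Wu [JJLRW] proposed a topological Brascamp–Lieb inequality for general tangles, and asked in which cases its best constant is attained at biprojections. Liu and Wu [LW] studied the Fourier transform for all exponents, and found a range where biunitaries do better than biprojections. For finite abelian groups this goes back to [GR]. We know of no earlier published treatment of arbitrary planar diagrams.

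We answer the question for the inequalities (0.1), that is, in genus zero with one 2-box in each input. The formulation in [JJLRW] also allows other surfaces and larger inputs, which we do not treat.

A connected diagram is encoded by a plane graph $G=(V,E)$. Its vertices are the shaded regions and its edges are the boxes. Each edge has a sign, according as its box lies in $P_{2,+}$ or $P_{2,-}$. Our results are as follows.

1. Biprojections attain the best constant for all subfactors and all exponents if and only if $G$ has no $K_4$ minor and the sign is constant on each block of $G$.

2. Suppose that no reduced subfactor of $N\subset M_{2k}$, $k\ge0$, has index less than $[M:N]$. Then the condition on signs suffices, for every plane graph.

3. In both cases, if all signs are positive, the best constant is
$$\delta^{\,|V|-|E|+2\Delta},\qquad \Delta=\max_{S\subset E}\Big(\sum_{i\in S}\big(1-\tfrac1{p_i}\big)-\operatorname{rk}S\Big), \tag{0.2}$$
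where $\operatorname{rk}S$ is the size of a largest forest in $S$.

4. The tetrahedron inequality fails for the $A_4$ subfactor. For certain subfactors of integer index it fails by a factor of order $[M:N]^{1/4}$. This order is optimal at the exponents considered.

The hypothesis in 2 holds for all subgroup subfactors and all Kac algebras, so these examples cannot reveal the failure in 4.

The method is to bound the constant from both sides. Inserting the identity or the Jones projection in each box gives the lower bound (0.2). For the upper bound we choose a spanning tree, use $L^\infty$ on its edges and $L^1$ on the others, and assemble the diagram along the tree. Every step glues two pieces along an odd number of strings. Its cost is therefore controlled by the least dimension of an $N$–$M$ bimodule. Interpolation and a min–max theorem of Edmonds make the two bounds meet. The use of a matroid polytope here follows Barthe's treatment of the classical rank one case [Ba].

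In §1 we fix definitions and give examples. The upper bounds are proved in §2. In §3 we construct the counterexamples and prove the main result, Theorem 3.4. Remaining questions are listed in §4.

Throughout, a subfactor is irreducible and has finite index greater than 1. Graphs are finite, connected and embedded in the sphere, and may have loops and multiple edges.

## §1. Preliminaries

### 1.1. Planar algebras and norms

We refer to [J2] for subfactor planar algebras. We have $P_{n,+}=N'\cap M_{n-1}$ and $P_{1,\pm}=\mathbb C$, and a closed string has value $\delta$. Let $\operatorname{Tr}$ be the trace obtained by closing all strings, and put $\|x\|_p=\operatorname{Tr}(|x|^p)^{1/p}$. In either 2-box space, $e$ denotes the Jones projection. Thus $\operatorname{Tr}(1)=\delta^2$ and $\operatorname{Tr}(e)=1$, and the two Temperley–Lieb diagrams are $1$ and $\delta e$.

We use three standard facts.

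- Any division of the boundary of a box into an input arc and an output arc makes the box a map of bimodules. Its 2-norm does not depend on the division.
- Rotation by $\pi$ is a trace-preserving $*$-anti-isomorphism, and it fixes biprojections.
- For a nonzero projection $r\in P_{n,\pm}$, the number $\operatorname{Tr}(r)^2$ is the index of the reduced subfactor. Hence $\operatorname{Tr}(r)\ge1$.

The last fact and Hölder's inequality give, for a 2-box $x$,

$$\|x\|_p\le\|x\|_s\le\delta^{2/s-2/p}\|x\|_p,\qquad 1\le s\le p\le\infty. \tag{1.1}$$

Write $A$ for a shaded band, that is, the bimodule ${}_NL^2(M)_N$. Then $P_{2,+}=\operatorname{End}(A)$. Let $\eta:1\to A$ be the shaded cup, and let $m:A\otimes A\to A$ be the diagram merging two bands. By irreducibility, $\operatorname{Hom}(1,A)=\mathbb C\eta$. Convolution is $x*y=m(x\otimes y)m^*$. We need two cases of Young's inequality from [JLW]:

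$$\|x*y\|_1\le\delta^{-1}\|x\|_1\|y\|_1,\qquad \|x*y\|_\infty,\ \|y*x\|_\infty\le\delta^{-1}\|x\|_\infty\|y\|_1. \tag{1.2}$$

### 1.2. Signed graphs

Let $G=(V,E)$ be a graph with a sign on each edge. Shade a regular neighbourhood of $G$, and put a box $x_i$ in the band of each edge $i$.

- If $i$ is positive, then $x_i\in P_{2,+}$. The diagram $1$ leaves the band intact and $\delta e$ cuts it.
- If $i$ is negative, then $x_i\in P_{2,-}$ is inserted with a quarter turn. The diagram $1$ cuts the band and $\delta e$ leaves it intact.

Denote the value by $Z_G(x)$. Every connected closed diagram of 2-boxes arises in this way. Rotating a box by $\pi$ changes none of the constants below, and we do so without comment. A diagram with an output 2-box is included as well, since by duality the output becomes one more input.

For $p\in[1,\infty]^E$ consider the ratio

$$|Z_G(x)|\Big/\prod_{i\in E}\|x_i\|_{p_i}.$$

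Let $C(G,p)$ be its maximum over all nonzero inputs, $B(G,p)$ its maximum over biprojections, and $K(G,p)$ its maximum over $x_i\in\{1,e\}$. Then

$$K(G,p)\le B(G,p)\le C(G,p).$$

If $\dim P_{2,\pm}=2$, the only biprojections are $1$ and $e$, so $B=K$.

We call $G$ *positive* if all its edges are positive. Two edges belong to the same *block* if they are equal or lie on a common cycle. We call $G$ *coherent* if the sign is constant on each block.

Reversing the shading replaces $P$ by the dual planar algebra and $G$ by the dual graph, and it reverses all signs. Graph duality preserves the absence of a $K_4$ minor. Thus statements about positive graphs transfer to graphs with all signs negative.

**Lemma 1.2.1.** *Let $G$ be positive. If $x_i=1$ for $i\in S$ and $x_i=e$ for $i\notin S$, then*

$$Z_G(x)=\delta^{|V|-|E|}\,\delta^{2(|S|-\operatorname{rk}S)}. \tag{1.3}$$

*Consequently $K(G,p)$ is given by (0.2).*

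*Proof.* The subgraph $(V,S)$ has $|V|-\operatorname{rk}S$ components. By Euler's formula its neighbourhood has $|V|+|S|-2\operatorname{rk}S$ boundary circles. Each edge outside $S$ contributes a further factor $\delta^{-1}$. This proves (1.3). Now use $\|1\|_p=\delta^{2/p}$ and $\|e\|_p=1$. ∎

### 1.3. The least odd dimension

Define

$$d=\inf\{\operatorname{Tr}(r):\ r\in P_{2k+1,+}\text{ a nonzero projection},\ k\ge0\}.$$

Then $1\le d\le\delta$. By rotation, $P_{2k+1,-}$ gives the same number, so $d$ is unchanged by duality. It is the infimum of the dimensions of the odd vertices of the principal graph. The hypothesis in result 2 of §0 says that $d=\delta$. It holds in the following cases.

- **Depth two.** The principal graph has only one odd vertex.
- **Subgroup subfactors** $R\rtimes H\subset R\rtimes\Gamma$. The odd vertices correspond to irreducible representations $\pi$ of $H$, and have dimension $\delta\dim\pi$.
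- **Temperley–Lieb subfactors with $\delta\ge2$.** The odd dimensions are the increasing quantum integers $[2],[4],\dots$.
- **Vacuum Jones–Wassermann subfactors** of $SU(n)$ for two or more disjoint intervals. Let $\rho$ be the sector of the inclusion. By Proposition 3.2.1 and Theorem 3.5 of [X], every irreducible summand of $\rho(\bar\rho\rho)^k$ has the form $\rho\lambda$. Its dimension is $d_\rho d_\lambda\ge d_\rho$.

In contrast, Jones's $A_4$ subfactor [J1] has $\delta=(1+\sqrt5)/2$ and $d=1$.

## §2. Spanning tree estimates

All graphs in this section are positive. Put $\kappa=(\delta/d)^{1/2}\ge1$.

### 2.1. A contraction inequality

Let $H_a=\operatorname{Hom}(A^{\otimes a},A)$, with the norm $\nu(f)=\delta^{-1/2}\|f\|_2$. Then

$$\nu(\eta)=1,\qquad \nu(xf)\le\|x\|_\infty\,\nu(f)\quad(x\in P_{2,+}). \tag{2.1}$$

Let $f\in H_a$, $g\in H_b$ and $0\le k\le\min(a,b)$. Start from $m(f\otimes g)$, and join the last $k$ input bands of $f$ to the first $k$ input bands of $g$ by nested arcs. Call the result $f\circ_kg\in H_{a+b-2k}$. Partial contractions of this kind are used in [JSW].

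**Lemma 2.1.1.** *We have $\nu(f\circ_kg)\le\kappa\,\nu(f)\nu(g)$. If $k=0$ or $k=a$, the factor $\kappa$ may be omitted.*

*Proof.* The two boxes are joined by $2k+1$ consecutive strings: one from $m$, and $2k$ from the bands. Regard these strings as the input of $f$ and the output of $g$, and write $\tilde f,\tilde g$ for the resulting maps. Then

$$\|f\circ_kg\|_2=\|\tilde f\tilde g\|_2\le\|\tilde f\|_\infty\|g\|_2.$$

The positive element $\tilde f^*\tilde f$ lies in $P_{2k+1,\pm}$ and has trace $\|f\|_2^2$. Its top spectral projection has trace at least $d$. So $\|\tilde f\|_\infty^2\le\|f\|_2^2/d$, which gives the first assertion.

If $k=0$, then $\tilde f^*\tilde f$ is a 1-box. If $k=a$, then $\tilde f\tilde f^*$ is a 1-box. In either case it is the scalar $\|f\|_2^2/\delta$, and we may replace $d$ by $\delta$. ∎

### 2.2. Arbitrary plane graphs

**Proposition 2.2.1.** *Let $T$ be a spanning tree of $G$, and let $c=|E|-|V|+1$. Then*

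$$|Z_G(x)|\le\kappa^{c}\,\delta^{|V|-|E|}\prod_{i\in T}\|x_i\|_\infty\prod_{i\notin T}\|x_i\|_1. \tag{2.2}$$

*Proof.* For $i\notin T$, use the polar decomposition to write $x_i=x_i'x_i''$ with

$$\|x_i'\|_2=\|x_i''\|_2=\|x_i\|_1^{1/2}.$$

Cut the edge between these two boxes. We obtain a plane tree with $2c$ loose half-edges, which we call leaves.

Choose a root vertex and a corner at it. Number the leaves $1,\dots,2c$ by walking around the tree from this corner. The cut edges pair the leaves. This pairing is noncrossing, because the cut edges are disjoint arcs in the complement of the tree.

At each vertex, the edges and leaves pointing away from the root are linearly ordered. By a *piece* we mean a consecutive run of them, together with all their descendants. The leaves of a piece form an interval $I$. Call a leaf of $I$ *free* if its partner is outside $I$.

Rejoin the pairs contained in $I$. Since the pairing is noncrossing, no free leaf is enclosed by such a pair. So the piece defines a vector in $H_a$, where $a$ is the number of free leaves and the output band points towards the root. These vectors are built by four rules.

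(i) An empty run gives $\eta$.

(ii) A single leaf gives $x_i'$ or $x_i''$. Its norm $\nu$ is $\delta^{-1/2}\|x_i\|_1^{1/2}$.

(iii) A single edge $i\in T$ gives $x_if$, where $f$ is the vector of the full run at the far end of $i$.

(iv) Two adjacent runs, with vectors $f,g$ and intervals $I<J$, give $f\circ_kg$. Here $k$ is the number of pairs joining $I$ to $J$.

To justify (iv), suppose that $u\in I$ is paired with $v\in J$, and that $u'>u$ is a free leaf of $I$. The partner of $u'$ lies between $u$ and $v$ and outside $I$. Hence it lies in $J$, before $v$. The same argument applies with $I$ and $J$ exchanged. So the $k$ pairs join the last $k$ free leaves of $I$ to the first $k$ free leaves of $J$, in nested order.

The full run at the root gives $f\in H_0=\mathbb C\eta$, and

$$|Z_G(x)|=|\eta^*f|=\delta\,\nu(f).$$

Each pair is rejoined exactly once, so rule (iv) is used with $k>0$ at most $c$ times. By (2.1) and Lemma 2.1.1,

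$$\nu(f)\le\kappa^c\,\delta^{-c}\prod_{i\in T}\|x_i\|_\infty\prod_{i\notin T}\|x_i\|_1.$$

Since $1-c=|V|-|E|$, this is (2.2). ∎

### 2.3. Graphs without a $K_4$ minor

The next lemma is the usual series–parallel reduction, in a form that respects the embedding.

**Lemma 2.3.1.** *If $G$ has at least one edge and no $K_4$ minor, then it has a vertex of degree at most 2 or a face of length at most 2.*

*Proof.* A simple graph with at least four vertices and no $K_4$ minor is a spanning subgraph of a graph obtained by successively gluing triangles along edges [Di, §7.3]. By induction on the number of triangles, it has two nonadjacent vertices of degree at most 2.

Suppose all degrees in $G$ are at least 3. By the preceding remark, $G$ is not simple. Choose a closed disc $D$, minimal under inclusion, bounded by a cycle of length at most 2. We show that its interior is a face.

Suppose not. By minimality, no edge inside $D$ has both ends on the boundary. So $D$ has an interior vertex. Take the subgraph in $D$ and remove one boundary edge. It is simple by minimality, and has at least four vertices. Its vertices of degree at most 2 all lie on the boundary. But the boundary has either one vertex or two adjacent vertices, a contradiction. ∎

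**Proposition 2.3.2.** *If $G$ has no $K_4$ minor, then (2.2) holds without the factor $\kappa^c$, for every subfactor.*

*Proof.* We use induction on $|E|$. With no edges, $Z_G=\delta$. Otherwise Lemma 2.3.1 shows that one of the following reductions applies. Each produces a minor of $G$ with a spanning tree.

*A vertex of degree 1.* Its edge $i$ lies in $T$. We have $x_i\eta=\lambda\eta$ with $|\lambda|\le\|x_i\|_\infty$. Removing the edge and the vertex extracts the factor $\lambda$, and does not change $|V|-|E|$.

*A face of length 1.* Its edge $i$ is a loop, so $i\notin T$. The partial trace of $x_i$ is the scalar $\delta^{-1}\operatorname{Tr}(x_i)$, of modulus at most $\delta^{-1}\|x_i\|_1$. Removing the loop extracts this scalar and raises $|V|-|E|$ by 1.

*A vertex of degree 2 on distinct edges $i,j$.* Replace them by one edge labelled $x_ix_j$. At least one of them lies in $T$. If both do, put the new edge in the tree and use $\|x_ix_j\|_\infty\le\|x_i\|_\infty\|x_j\|_\infty$. If only one does, say $i$, leave the new edge outside the tree and use $\|x_ix_j\|_1\le\|x_i\|_\infty\|x_j\|_1$. The number $|V|-|E|$ is unchanged.

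*A face of length 2 with distinct edges $i,j$.* Replace them by one edge labelled $x_i*x_j$. At most one of them lies in $T$. Put the new edge in the tree exactly when one does, and apply (1.2). Its factor $\delta^{-1}$ compensates for the increase of $|V|-|E|$ by 1. ∎

### 2.4. All exponents

For $u\in\mathbb R^E$ write $u(S)=\sum_{i\in S}u_i$. Let $\mathcal I$ be the convex hull of the indicator vectors of the forests in $G$. Edmonds [Ed] proved that, for every $t\in[0,\infty)^E$,

$$\max\{u(E):u\in\mathcal I,\ u\le t\}=\min_{S\subset E}\big(\operatorname{rk}S+t(E\setminus S)\big). \tag{2.3}$$

**Proposition 2.4.1.** *For every positive graph and all exponents, $C(G,p)\le\kappa^cK(G,p)$. If $d=\delta$, or if $G$ has no $K_4$ minor, then $C(G,p)=K(G,p)$.*

*Proof.* Let $\gamma=1$ if $G$ has no $K_4$ minor, and $\gamma=\kappa^c$ otherwise. Consider the set of $u\in[0,1]^E$ such that

$$|Z_G(x)|\le\gamma\,\delta^{|V|-|E|}\prod_i\|x_i\|_{1/(1-u_i)}\quad\text{for all }x. \tag{2.4}$$

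It contains the indicator of every spanning tree, by Propositions 2.2.1 and 2.3.2. Every forest extends to a spanning tree, and $\|x\|_\infty\le\|x\|_1$. So it contains the indicator of every forest.

The set is convex by complex interpolation. Indeed, let $u^0,u^1$ belong to it, let $0<\theta<1$, and put $u(z)=(1-z)u^0+zu^1$ and $u=u(\theta)$. Take $x_i=w_i|x_i|$ of norm one in $L^{1/(1-u_i)}$. Set

$$x_i(z)=w_i|x_i|^{(1-u_i(z))/(1-u_i)},$$

with $x_i(z)=x_i$ if $u_i=1$. The three lines theorem applied to $Z_G(x(z))$ gives (2.4) at $u$. Hence (2.4) holds on $\mathcal I$.

Now put $t_i=1-1/p_i$. By (2.3) there is $u\in\mathcal I$ with $u\le t$ and $t(E)-u(E)=\Delta$. By (1.1),

$$\prod_i\|x_i\|_{1/(1-u_i)}\le\delta^{2\Delta}\prod_i\|x_i\|_{p_i}.$$

With Lemma 1.2.1 this gives $C\le\gamma K$. ∎

## §3. The Brascamp–Lieb constant of a planar diagram

### 3.1. Blocks and minors

We return to signed graphs.

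**Lemma 3.1.1.** *If $G$ has blocks $G_1,\dots,G_n$, then*

$$Z_G(x)=\delta^{1-n}\prod_jZ_{G_j}(x).$$

*The same formula holds for each of $C$, $B$ and $K$.*

*Proof.* Suppose $n>1$. Then $G$ has a loop or a cut vertex, and some face has two different corners at one vertex. Join these corners through the face. We get a simple closed curve that meets $G$ only at that vertex and has edges on both sides. Call the two subgraphs $G'$ and $G''$.

The curve crosses exactly two strings of the diagram. So the part on the side of $G'$ is a 1-box, equal to the scalar $\delta^{-1}Z_{G'}(x)$. Thus $Z_G=\delta^{-1}Z_{G'}Z_{G''}$, and induction gives the formula. The last assertion follows because different blocks have separate inputs. ∎

**Lemma 3.1.2.** *Let $H$ be a connected minor of $G$, with the inherited signs. Any exponents $p$ on $H$ extend to exponents $\tilde p$ on $G$ such that*

$$\frac{C(G,\tilde p)}{K(G,\tilde p)}\ge\frac{C(H,p)}{K(H,p)}.$$

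*Proof.* It suffices to treat one edge $i$, which is either deleted and is not a bridge, or contracted and is not a loop. For one choice $b\in\{1,e\}$, putting $x_i=b$ turns $Z_G$ into $\lambda Z_H$, where $\lambda$ is $1$ or $\delta^{-1}$.

Fix all other inputs in $\{1,e\}$. Replacing $1$ by $\delta e$ at $i$ changes the number of circles by exactly one. Hence

$$\frac{Z_G(\dots,1,\dots)}{Z_G(\dots,e,\dots)}\in\{1,\delta^2\}.$$

It follows that the maximum defining $K$ is attained with $x_i=1$ when $\tilde p_i=\infty$, and with $x_i=e$ when $\tilde p_i=1$. Choose $\tilde p_i$ so that this input is $b$. Then $\|b\|_{\tilde p_i}=1$, and so $K(G,\tilde p)=\lambda K(H,p)$ and $C(G,\tilde p)\ge\lambda C(H,p)$. ∎

### 3.2. Two counterexamples

The first example is the biunitary phenomenon of [GR] and [LW].

**Lemma 3.2.1.** *Let $G$ be a cycle of length two with opposite signs, and let both exponents be $\infty$. If $\delta\le2$, then $C\ge\delta^2$ and $K=\delta$.*

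*Proof.* We have $Z_G(x,y)=\operatorname{Tr}(x\,\mathcal F(y))$, where the quarter turn $\mathcal F$ exchanges $1$ and $\delta e$. The four choices from $\{1,e\}$ give $\delta,\delta,\delta,\delta^{-1}$. So $K=\delta$.

Choose $|\zeta|=1$ with $\zeta^2+\zeta^{-2}=-\delta$, and put $y=\zeta1+\zeta^{-1}\delta e$. Its eigenvalues are $\zeta$ and $-\zeta^{-3}$, so it is unitary. Likewise $\mathcal F(y)$ is unitary. Taking $x=\mathcal F(y)^*$ gives $Z_G=\delta^2$. ∎

For the rest of this subsection and in §3.3, let $G=K_4$ be positive. We view it as a hub joined by three spokes to a triangular rim. We take exponent $\infty$ on the spokes and $1$ on the rim. The spokes form a spanning tree, so $\Delta=0$ and $K=\delta^{-2}$.

**Lemma 3.2.2.** *For the $A_4$ subfactor, $C\ge5(\sqrt5-2)K>1.18\,K$.*

*Proof.* Put the unitary $2e-1$ on each spoke and the projection $1-e$ on each rim edge. Let $u=\delta^2-1=\|1-e\|_1$.

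Expand using (1.3). Suppose exactly $j$ spokes carry $1$. The total coefficient of these choices is $\binom3j(-1)^j2^{3-j}$. Contracting these spokes identifies $j$ vertices of the rim. Omitting the common factor $\delta^{-2}$, the alternating sum over the rim is as follows.

| $j$ | coefficient | resulting rim | sum over the rim |
|---|---|---|---|
| 0 | $8$ | triangle | $u$ |
| 1 | $-12$ | triangle | $u$ |
| 2 | $6$ | a loop and a 2-cycle | $u^2$ |
| 3 | $-1$ | three loops | $u^3$ |

Thus $Z_G=\delta^{-2}(-4u+6u^2-u^3)$, and

$$\frac CK\ge\frac{6u-4-u^2}{u^2}.$$

For $A_4$ we have $u=(1+\sqrt5)/2$ and $u^2=u+1$. The right side equals $5u^{-3}=5(\sqrt5-2)$. ∎

### 3.3. The size of the failure

**Proposition 3.3.1.** *For the tetrahedron with the exponents above:*

(1) *Every subfactor satisfies $C\le\kappa K\le[M:N]^{1/4}B$.*

(2) *For each odd prime $q$ there is a finite depth subfactor of index $(q-1)^2$ such that, as $q\to\infty$,*

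$$C\ge\big(2^{-3/2}-o(1)\big)[M:N]^{1/4}B.$$

*Proof.* (1) Follow the proof of Proposition 2.2.1 with the hub as root. At the rim vertices only $\circ_0$ occurs. At the hub we form $(f_1\circ_1f_2)\circ_2f_3$ with $f_j\in H_2$. By Lemma 2.1.1, only $\circ_1$ costs a factor $\kappa$. Finally $\kappa\le\delta^{1/2}$.

(2) Let $F=\mathbb F_q$, and let $\chi$ be a nontrivial additive character. Let $L$ have orthonormal basis $v_s$, $s\in F^\times$. The affine group $\Gamma$ of $F$ acts irreducibly on $L$ by

$$v_s\mapsto\chi(\beta s)v_s\quad(\beta\in F),\qquad v_s\mapsto v_{\lambda s}\quad(\lambda\in F^\times).$$

We take the Wassermann subfactor $R^\Gamma\subset(R\otimes\operatorname{End}L)^\Gamma$ of [W], whose planar algebra consists of $\Gamma$-invariant tensors. Here $\delta=q-1$, and $A=\operatorname{End}L$ with the Hilbert–Schmidt inner product. The map $m$ is matrix multiplication, and $P_{2,+}=\operatorname{End}_\Gamma(A)$ with the usual trace. Biprojections are the trace-preserving expectations onto $\Gamma$-invariant unital $*$-subalgebras.

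Put operators $x_1,x_2,x_3$ on the spokes, and projections of ranks $n_1,n_2,n_3$ on the rim. Let $R_j$ be the row matrix whose entries form an orthonormal basis of the range of the $j$-th projection. With indices modulo 3,

$$Z_G=\operatorname{Tr}(\Psi_1\Psi_2\Psi_3),\qquad \Psi_j=(\mathrm{id}\otimes x_j)(R_j^*R_{j+1}). \tag{3.1}$$

*Step 1: $B=K$.* By Schur's lemma, $R_jR_j^*=n_j/\delta$. Since $R_j^*R_{j+1}$ has rank at most $\delta$, its Schatten 3-norm is at most $\delta^{-2/3}(n_jn_{j+1})^{1/2}$. A trace-preserving expectation on $\operatorname{End}L$ is an average of unitary conjugations. So when the $x_j$ are biprojections, $\Psi_j$ obeys the same bound. Hölder's inequality gives $|Z_G|\le\delta^{-2}n_1n_2n_3$, as required.

*Step 2: the inputs.* Write $\varepsilon_{r,s}$ for the matrix units of $\operatorname{End}L$. For $a\in F^\times$ put

$$W_a=\sum_{s\ne0,-a}\chi(s/a)\,\varepsilon_{s+a,s}.$$

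These matrices are orthogonal, with squared norm $q-2$. The generators of $\Gamma$ send $W_a$ to $\chi(\beta a)W_a$ and $W_{\lambda a}$. So the projection $y$ onto their span lies in $P_{2,+}$, and $\|y\|_1=\delta$.

For distinct $a,b\in F^\times$, write $h=b-a$ and put

$$U_{a,b}=\sum_{s\ne0,-h}\chi\Big(\frac sb-\frac{s+h}a\Big)\varepsilon_{s+h,s}.$$

The product $W_a^*W_b$ is this sum with the term $s=-b$ omitted. Taking the inner product linear in its first variable, define

$$x(z)=(2q)^{-1/2}\sum_{a\ne b}\langle z,U_{a,b}\rangle\,\varepsilon_{-a,-b}.$$

The families $U_{a,b}$ and $\varepsilon_{-a,-b}$ transform in the same way under $\Gamma$. Hence $x\in P_{2,+}$.

As a function of $s$, the coefficient of $U_{a,b}$ is a unimodular constant times the character of frequency $-h/(ab)$. For fixed $h$, only the pairs $(a,b)$ and $(-b,-a)$ have this frequency. Parseval's identity on $F$, applied for each $h$, therefore gives $\|x\|_\infty\le1$.

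*Step 3: the value.* Put $x$ on all spokes and $y$ on the rim. By (3.1),

$$Z_G=(q-2)^{-3}\operatorname{Tr}(\Phi^3),\qquad \Phi=\sum_{a,b}\varepsilon_{a,b}\otimes x(W_a^*W_b).$$

The terms with $a=b$ vanish, since $x$ kills diagonal matrices. For $a\ne b$, the inner product $\langle W_a^*W_b,U_{a',b'}\rangle$ is zero unless $b'-a'=b-a$. In that case it is a character sum over $F$ with three terms omitted. It equals $q-3$ if $(a',b')=(a,b)$, has modulus $q-3$ if $(a',b')=(-b,-a)$, and has modulus at most 3 otherwise. Hence

$$(2q)^{1/2}\Phi=(q-3)\Pi+(q-3)\Sigma+\Theta,$$

where, for some unimodular numbers $\theta_{a,b}$,

$$\Pi=\sum_{a,b}\varepsilon_{a,b}\otimes\varepsilon_{-a,-b},\qquad \Sigma=\sum_{a\ne\pm b}\theta_{a,b}\,\varepsilon_{a,b}\otimes\varepsilon_{b,a}-\sum_a\varepsilon_{a,a}\otimes\varepsilon_{-a,-a},$$

and $\Theta$ has at most $q^3$ nonzero entries, each of modulus at most 3.

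The operator $\Pi$ is $q-1$ times a rank one projection. The operator $\Sigma$ has norm at most 2 on a space of dimension $(q-1)^2$, so $\|\Sigma\|_3\le2q^{2/3}$. Also $\|\Theta\|_3\le\|\Theta\|_2\le3q^{3/2}$.

Thus $(q-3)\Pi$ has 3-norm $(1+o(1))q^2$, and the other two terms have 3-norm $O(q^{5/3})$. By Hölder's inequality,

$$\operatorname{Tr}(\Phi^3)=(1+o(1))(2q)^{-3/2}q^6,\qquad Z_G=(1+o(1))\,2^{-3/2}q^{3/2}.$$

Dividing by $B\,\|y\|_1^3=\delta$ proves (2). ∎

The failure persists for positive inputs. A contraction is a combination of four positive contractions with coefficients $\pm1,\pm\sqrt{-1}$, and a positive contraction is an average of projections. So restricting the three spokes to projections loses at most a factor $4^3$.

### 3.4. The main theorem

**Theorem 3.4.** *Let $G$ be a connected signed plane graph.*

(1) *The following are equivalent.*

- (a) *$C(G,p)=B(G,p)$ for every irreducible finite index subfactor and every $p\in[1,\infty]^E$.*
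- (b) *$C(G,p)=B(G,p)$ for the $A_4$ subfactor and every $p\in\{1,\infty\}^E$.*
- (c) *$G$ is coherent and has no $K_4$ minor.*

(2) *The equality $C(G,p)=B(G,p)$ holds for every subfactor with $d=\delta$ and every $p$ if and only if $G$ is coherent.*

*In the affirmative cases of (1) and (2), $C(G,p)=K(G,p)$. For positive $G$ this number is (0.2).*

*Proof.* Suppose $G$ is coherent, and that either $G$ has no $K_4$ minor or $d=\delta$. Proposition 2.4.1 gives $C=K$ on each positive block. After reversing the shading, it gives $C=K$ on each negative block. By Lemma 3.1.1, $C=K$ on $G$, and hence $C=B$. This proves (c)⇒(a), the sufficiency in (2), and the final assertion. The implication (a)⇒(b) is clear.

Suppose $G$ is not coherent. Then some cycle contains edges of both signs, so $G$ has the graph of Lemma 3.2.1 as a minor. By Lemma 3.1.2 there are exponents in $\{1,\infty\}^E$ with $C>K$ whenever $\delta\le2$. For $A_4$ we have $B=K$, so (b) fails. For the subfactor of index 2 we have both $B=K$ and $d=\delta$. This proves the necessity in (2).

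Finally, suppose $G$ is coherent and has a $K_4$ minor. This minor comes from a single block, so its edges all have one sign. Both $K_4$ and the $A_4$ planar algebra are self-dual, so Lemma 3.2.2 applies for either sign. By Lemma 3.1.2, there are exponents in $\{1,\infty\}^E$ for which $C>K=B$ in $A_4$. Thus (b) fails, and (b)⇒(c) is proved. ∎

## §4. Conclusions

For planar diagrams of 2-boxes there are exactly two obstructions to extremality of biprojections. One is a cycle that mixes the two shadings, and it is already present for finite abelian groups. The other is a tetrahedron, which is an obstruction only if some $N$–$M$ bimodule has smaller dimension than ${}_NL^2(M)_M$. The $A_4$ subfactor detects both.

We have not shown that $d=\delta$ is necessary for a given subfactor to satisfy $C=B$ on all coherent graphs. The subfactors $A_{2n}$ with $n\ge3$ are natural test cases. We have also not described all extremizers, nor found the best constants when biprojections fail. Tangles of positive genus, and inputs with more strings, remain to be studied.
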